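# Cycles of small codimension on blow-ups of $\mathbb P^n$ and $(\mathbb P^1)^n$.

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

How singular a subvariety of given degree can be at a set of very general points is a question that goes back at least to Nagata [**Na**]. It amounts to describing the cone of effective cycles on the blow-up of the points. For divisors this is tied to interpolation and to invariant theory (e.g. see [**Mu**], [**SX**]). In intermediate dimensions few such cones are known (see [**DELV**], [**PP**], [**LU**]).

The first thing to decide is when the cone is spanned by the obvious cycles. Let $\ell(n,c)$ be the largest number of very general points of $\mathbb P^n$ for which the cone of codimension $c$ cycles on the blow-up is spanned by linear spaces. Coskun, Lesieutre and Ottem [**CLO**] proved that
$$n+c+1\ \le\ \ell(n,c)\ \le\ n+2^{c+1}-c-1,$$
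and asked whether the upper bound, which is attained for curves and for divisors, is always attained. Bini and Ugaglia [**BU**] have recently shown that it is not, since $\ell(4,2)=8$. They also study the analogous number $f(n,c)$ for $(\mathbb P^1)^n$, where coordinate fibers replace linear spaces. The known bounds there are
$$2^c\ \le\ f(n,c)\ \le\ (c+1)!,$$
and $f(4,2)=5$ (see [**BU**] and its introduction). In both problems the gap is at least exponential in $c$.

We determine both numbers in every codimension, as soon as $n$ is large. It is the two lower bounds that are exact.

Section 1 contains the numerical form of the problem and the construction (*Theorem 1.3*) which turns one very singular hypersurface into very singular subvarieties of higher codimension.

In Section 2 we prove that
$$\ell(n,c)=n+c+1\quad\text{for } n\ge 4c(2c+1)^2,\qquad\quad f(n,c)=2^c\quad\text{for } n\ge 4c^3(2^c+1)^2$$
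(*Theorems 2.2* and *2.3*). The same theorems give $\ell(n,c)-n\sim c$ and $\log_2 f(n,c)\sim c$ whenever $c/n\to0$ (*Corollary 2.4*).

Section 3 deals with arbitrary codimension in $\mathbb P^n$. There we do not find the exact value of $\ell(n,c)$, but we show that it is $O(n)$ precisely when the dimension $n-c$ of the cycles is at least a fixed fraction of $n$ (*Theorem 3.3*). In Section 4 we read the results as statements on the largest possible multiplicities of a subvariety.

The idea is the following. As in [**BU**], a cycle outside the expected cone is obtained by cutting a larger subvariety with a singular divisor. To reach the exact threshold this must be done $c$ times with almost no loss, and base loci are in the way. We use forms of degree $d$ with points of multiplicity $d-1$. In a suitable affine chart such a form is multilinear, by the correspondence between $\mathbb P^n$ and multiprojective spaces of Catalisano, Geramita and Gimigliano ([**CGG**], Theorem 1.1). A multilinear polynomial vanishes to order at most $i$ along a subvariety of codimension $i$. Hence the low order derivatives of a single form supply all the divisors we need.

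## 1. Preliminaries, cutting with the derivatives of a multilinear form.

We work over $\mathbb C$, subvarieties are irreducible, and $\log$ is the natural logarithm. Throughout, $1\le c\le n-1$ and $k=n-c$.

**Definition 1:** Let $X$ be the blow-up of $\mathbb P^n$ at very general points $P_1,\dots,P_r$. Its pseudoeffective cone of $k$-cycles is *linearly generated* if it is spanned by the strict transforms of $k$-planes and by the $k$-planes in the exceptional divisors. We let $\ell(n,c)$ be the largest $r$ for which this happens.

**Definition 2:** Let $X$ be the blow-up of $(\mathbb P^1)^n$ at very general points $P_1,\dots,P_r$. Its pseudoeffective cone of $k$-cycles is *fiber-generated* if it is spanned by the strict transforms of the fibers of the projections onto $c$ factors and by the $k$-planes in the exceptional divisors. We let $f(n,c)$ be the largest $r$ for which this happens.

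Let $H_1,\dots,H_n$ be the pull-backs to $(\mathbb P^1)^n$ of the point classes of the factors. For a $y$-cycle $Y$ on $(\mathbb P^1)^n$ put
$$|Y|=\sum_{i_1<\dots<i_y}H_{i_1}\cdots H_{i_y}\cdot Y .$$
This is positive for every subvariety. For a subvariety $Y$ of $\mathbb P^n$, respectively of $(\mathbb P^1)^n$, we set
$$R(Y)=\frac{\sum_i\operatorname{mult}_{P_i}Y}{\deg Y},\qquad\text{respectively}\qquad R(Y)=\frac{\sum_i\operatorname{mult}_{P_i}Y}{|Y|}.$$
In both cases $R=r$ for the whole space. We will use the following known facts.

**Proposition 1.0:**

*(i) ([**CLO**], §2 and Theorem 4.5.) The cone in Definition 1 is linearly generated if and only if $R(Y)\le k+1$ for every $k$-dimensional subvariety $Y\subset\mathbb P^n$. This holds if $r\le 2n-k+1=n+c+1$.*

*(ii) ([**BU**], Lemma 1.2 and Theorem 1.) The cone in Definition 2 is fiber-generated if and only if $R(Y)\le1$ for every $k$-dimensional subvariety $Y\subset(\mathbb P^1)^n$. This holds if $r\le2^c$.*

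Adding points can only increase $R(Y)$. So a subvariety violating one of these inequalities for $r$ points shows that $\ell(n,c)<r$, or that $f(n,c)<r$.

**Lemma 1.1:** *Let $Y$ be a subvariety of dimension $y\ge1$. Let $G$ be a form which does not vanish identically on $Y$ and has multiplicity at least $m\ge 0$ at every $P_i$.*

*(i) If $Y\subset\mathbb P^n$ and $\deg G=d\ge1$, some component $Y'$ of $Y\cap\{G=0\}$ has $R(Y')\ge\frac md\,R(Y)$.*

*(ii) If $Y\subset(\mathbb P^1)^n$ and $G$ has multidegree $(1,\dots,1)$, some component $Y'$ of $Y\cap\{G=0\}$ has $R(Y')\ge\frac my\,R(Y)$.*

*Proof:* Let $Z$ be the effective $(y-1)$-cycle cut on $Y$ by $G$. Then $\operatorname{mult}_{P_i}Z\ge m\operatorname{mult}_{P_i}Y$ (see [**Mat**], Theorems 14.7 and 14.9). In case (i) we have $\deg Z=d\deg Y$. In case (ii) the class of $Z$ is $(H_1+\dots+H_n)\cdot Y$, and $H_j^2=0$ gives $|Z|=y\,|Y|$. Degrees and multiplicities are additive, so we take for $Y'$ the component of $Z$ on which $R$ is largest. ∎

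Write $\operatorname{ord}_YF$ for the multiplicity of $F$ at a general point of $Y$. Call a polynomial *multilinear* if it has degree at most $1$ in each variable.

**Lemma 1.2:** *Let $F\in\mathbb C[x_1,\dots,x_n]$ be non-zero and multilinear, and let $Y\subset\mathbb A^n$ be a subvariety of codimension $i$. Then some partial derivative of $F$ of order at most $i$ does not vanish identically on $Y$.*

*Proof:* Some $n-i$ of the coordinates form a transcendence basis of $\mathbb C(Y)$. The projection $\pi:\mathbb A^n\to\mathbb A^{n-i}$ onto them is dominant on $Y$. The fibers of $\pi$ on which $F$ vanishes identically lie over a proper closed subset of $\mathbb A^{n-i}$. Hence $F$ is non-zero on the fiber through a general point of $Y$. On that fiber it is a polynomial of degree at most $i$, so $\operatorname{ord}_YF\le i$. ∎

The link with $\mathbb P^n$ is the observation on which Theorem 1.1 of [**CGG**] rests. If $F$ is a form of degree $d$ and $P=[v]$, then
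$$\operatorname{mult}_PF\ge d-b\iff F(x+tv)\ \text{has degree at most } b \text{ in } t. \tag{1}$$
To check it, take $P$ to be a coordinate point and look at the monomials of $F$.

**Theorem 1.3:**

*(i) Suppose that $P_1,\dots,P_r$ span $\mathbb P^n$, and that a non-zero form $F$ of degree $d\ge c$ has multiplicity at least $d-1$ at each of them. Then there is a subvariety $Y\subset\mathbb P^n$ of codimension $c$ with*
$$R(Y)\ge r\Big(1-\frac cd\Big).$$

*(ii) Suppose that a non-zero form $F$ of multidegree $(1,\dots,1)$ has multiplicity at least $m\ge c$ at each of $P_1,\dots,P_r\in(\mathbb P^1)^n$. Then there is a subvariety $Y\subset(\mathbb P^1)^n$ of codimension $c$ with*
$$R(Y)\ge r\prod_{i=0}^{c-1}\frac{m-i}{n-i}.$$

*Proof:* Starting from the whole space $Y_0$, we construct subvarieties $Y_i$ of codimension $i$. Suppose that $Y_i$ is given, with $i<c$.

(i) Take $n+1$ independent points among the $P_j$ as coordinate points. By (1), $F$ has degree at most $1$ in each coordinate. Apply Lemma 1.2 in a coordinate chart which meets $Y_i$. We get a partial derivative $G$ of $F$, of some order $s\le i$, which does not vanish on $Y_i$. It has degree $d-s\geq 1$ and multiplicity at least $d-s-1$ at all $r$ points. Lemma 1.1 gives $Y_{i+1}$ with
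$$R(Y_{i+1})\ \ge\ \frac{d-s-1}{d-s}\,R(Y_i)\ \ge\ \frac{d-i-1}{d-i}\,R(Y_i).$$
The product of these factors for $i=0,\dots,c-1$ is $(d-c)/d$.

(ii) Choose a general point at infinity on each factor. The resulting chart $\mathbb A^n$ contains all the $P_j$ and meets $Y_i$. Lemma 1.2 gives a derivative $G$ of $F$, of order at most $i$, which does not vanish on $Y_i$. It is again multilinear, so it defines a form of multidegree $(1,\dots,1)$, with multiplicity at least $m-i$ at every $P_j$. Lemma 1.1 gives $Y_{i+1}$ with $R(Y_{i+1})\ge\frac{m-i}{n-i}R(Y_i)$. ∎

To find the form in (i) we use the description of linear systems as invariants of a group of translations (see [**Na**], [**Mu**], [**SX**]). Let $P_i=[v_i]$ span $\mathbb P^n$, and write
$$r=n+1+g .$$
The map $\mathbb C^r\to\mathbb C^{n+1}$, $z\mapsto\sum z_iv_i$, has a kernel $K$ of dimension $g$. We view $K$ as a space of linear forms in $u_i=\partial/\partial z_i$, and for $b\ge1$ we put
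$$A=\mathbb C[u_1,\dots,u_r]/(u_1^{b+1},\dots,u_r^{b+1}).$$

**Lemma 1.4:** *The space of forms of degree $d$ on $\mathbb P^n$ with multiplicity at least $d-b$ at every $P_i$ is dual to $(A/KA)_d$.*

*Proof:* Pull-back identifies the forms on $\mathbb C^{n+1}$ with the forms on $\mathbb C^r$ which are killed by $K$. By (1), the conditions at the points say that the pull-back has degree at most $b$ in each $z_i$. The forms of degree $d$ with this last property are dual to $A_d$ under differentiation. Among them, those killed by $K$ are the ones orthogonal to $KA_{d-1}$. ∎

## 2. On cycles of small codimension.

We begin with $\mathbb P^n$. If $g$ is small compared with $n$, Theorem 1.3 can be used with $d$ close to $r/2$.

**Proposition 2.1:** *Let $r=n+1+g$ points span $\mathbb P^n$, with $g\ge2$. Then there is a non-zero form, of some degree*
$$d\ >\ r\Big(\frac12-\sqrt{\frac{g-1}{n}}\Big),$$
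*with multiplicity at least $d-1$ at every point.*

*Proof:* We need a weak form of Macaulay's bound on the growth of a Hilbert function [**Mac**].

*Claim:* Let $M$ be a finitely generated graded module over a polynomial ring in $g$ variables, generated by $M_0$. Then $a\dim M_a\le(a+g-1)\dim M_{a-1}$ for all $a\ge1$.

*Proof of Claim:* Write $M$ as a quotient of a free module generated in degree $0$, and replace the relations by their initial submodule. This does not change the Hilbert function, and it reduces us to the quotient of the ring by a monomial ideal. Consider the pairs $(x^\beta,x_jx^\beta)$ of monomials outside the ideal, with $|\beta|=a-1$, and give such a pair the weight $\beta_j+1$. The pairs with a given second entry have total weight exactly $a$. Those with a given first entry have total weight at most $a-1+g$. This proves the Claim.

Take $b=1$ in Lemma 1.4, so that $\dim A_t=\binom rt$. Let $d$ be the largest degree in which $A/KA$ is non-zero. Then the required form exists in degree $d$, and we have to bound $d$ from below.

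We have $A_{t+1}=KA_t$ for $t\ge d$. So the Claim applies to the $\operatorname{Sym}K$-module with $M_a=A_{d+a}$. If $d+a\le r$, it gives
$$a\,(r+1-d-a)\le(a+g-1)(d+a),$$
that is,
$$d\ \ge\ \frac{a(r+1)}{2a+g-1}-a. \tag{2}$$
If $d+a\ge r+1$, then (2) is obvious. So (2) holds for every $a\ge1$.

Put $\gamma=g-1$ and $h_0=\sqrt{(r+1)\gamma}$. Since $h_0>\gamma$, there is an integer $a\ge1$ such that $h=2a+\gamma$ lies in $[h_0,h_0+2)$. For this $a$ the right hand side of (2) equals
$$\frac{(h-\gamma)(r+1-h)}{2h}=\frac{r+1+\gamma}{2}-h_0-\frac{(h-h_0)^2}{2h}.$$
As $\gamma\ge1$ and $h\ge3$, this is greater than $r/2-h_0$. Finally $(r+1)n\le r^2$, so $h_0\le r\sqrt{\gamma/n}$. ∎

**Theorem 2.2:** *If $n\ge4c(2c+1)^2$, then*
$$\ell(n,c)=n+c+1 .$$
*If $n\ge100c$, then*
$$n+c+1\ \le\ \ell(n,c)\ <\ n+c+1+8\sqrt{c^3/n}.$$

*Proof:* The lower bound is Proposition 1.0 (i). For the upper bounds, suppose that an integer $g\ge2$ satisfies
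$$\frac{g-c}{g+c}\ \ge\ 2\sqrt{\frac{g-1}{n}}, \tag{3}$$
and take $r=n+1+g$ very general points. Proposition 2.1 gives a form with multiplicity at least $d-1$ at all of them, of degree
$$d>r\Big(\frac12-\frac{g-c}{2(g+c)}\Big)=\frac{rc}{g+c}>c .$$
By Theorem 1.3 (i) there is a subvariety $Y$ of codimension $c$ with
$$R(Y)\ \ge\ r-\frac{rc}{d}\ >\ r-g-c\ =\ k+1 .$$
Hence (3) implies $\ell(n,c)\le n+g$.

For $g=c+1$, condition (3) is exactly $n\ge4c(2c+1)^2$. This proves the first statement.

Now let $\theta=\sqrt{c/n}\le1/10$ and $g=\lceil c(1+8\theta)\rceil$. Then
$$\frac{g-c}{g+c}\ge\frac{8\theta}{2+8\theta}>2.8\,\theta,\qquad 2\sqrt{\frac{g-1}{n}}\le2\theta\sqrt{1+8\theta}<2.7\,\theta .$$
So (3) holds, and $\ell(n,c)\le n+g<n+c+1+8c\theta$. ∎

We now turn to $(\mathbb P^1)^n$, where the form we need comes from counting conditions. As in [**LM**], one counts only the monomials which can occur in the given multidegree.

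**Theorem 2.3:** *If $n\ge4c^3(2^c+1)^2$, then*
$$f(n,c)=2^c .$$
*If $n\ge100c$, then*
$$2^c\ \le\ f(n,c)\ <\ 2^c\exp\big(3\sqrt{c^3/n}\,\big).$$

*Proof:* The lower bound is Proposition 1.0 (ii). Put $\theta=\sqrt{c/n}$. Under either hypothesis we have $\theta\le1/6$. Take $r$ points, with $2\le r\le3^c$, and set
$$x=\sqrt{\tfrac12\,n\log r},\qquad m=\lceil n/2-x\rceil .$$
Since $\frac12\log3<\frac9{16}$, we have $x<\frac34n\theta$. Also $c=n\theta^2\le\frac14n\theta$. Therefore
$$m-c>\tfrac n2(1-2\theta)>0 .$$

A translation of $\mathbb A^n$ preserves multilinearity. So a point of multiplicity $m$ imposes $\sum_{i<m}\binom ni$ linear conditions on the $2^n$-dimensional space of forms of multidegree $(1,\dots,1)$. We have $m-1<n/2-x$, and Hoeffding's inequality [**Ho**] gives
$$\sum_{i<m}\binom ni<2^n e^{-2x^2/n}=\frac{2^n}{r}.$$
Hence some non-zero form has multiplicity at least $m$ at all $r$ points. By Theorem 1.3 (ii) there is a subvariety $Y$ of codimension $c$ with
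$$R(Y)\ \ge\ r\Big(\frac{m-c}{n}\Big)^c\ >\ \frac{r}{2^c}(1-2\theta)^c. \tag{4}$$

If $n\ge4c^3(2^c+1)^2$, take $r=2^c+1$. Then $(1-2\theta)^c\ge1-2c\theta\ge1-\frac1r=\frac{2^c}{r}$. So $R(Y)>1$, and $f(n,c)\le2^c$.

If $\theta\le1/10$, take $r=\lceil2^ce^{3c\theta}\rceil$. This is at most $3^c$, because $2e^{0.3}<3$. In this range $1-2\theta\ge e^{-3\theta}$, so (4) gives $R(Y)>1$ again. Hence $f(n,c)\le r-1<2^ce^{3c\theta}$. ∎

The second halves of the two theorems give at once:

**Corollary 2.4:** *If $c/n\to0$, then $\ell(n,c)=n+(1+o(1))\,c$ and $f(n,c)=2^{(1+o(1))c}$. If $c^3/n\to0$, then $f(n,c)=(1+o(1))\,2^c$.*

**Remark 2.5:** Some lower bound on $n$ is needed for the exact values. For curves $\ell(c+1,c)=2^{c+1}$ and $f(c+1,c)=(c+1)!$, and we recalled that $\ell(4,2)=8$ and $f(4,2)=5$. We do not know whether the bounds on $n$ in Theorems 2.2 and 2.3 have the right order of growth in $c$.

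## 3. Other results.

Theorem 2.2 shows that $\ell(n,c)=O(n)$ for $c\le n/100$. In this section we find out how far this linear behaviour extends. We need substitutes for Proposition 2.1 and Lemma 1.2 which work for many points and for large codimension.

**Lemma 3.1:** *Let $r$ points span $\mathbb P^n$, let $0<\varepsilon<1$, and put*
$$L=\log\Big(1+\frac{2r}{\varepsilon^2(n+1)}\Big),\qquad \rho=\frac{(1-\varepsilon)(n+1)}{L}.$$
*Then there is a non-zero form, of some degree $d\ge1$, with multiplicity at least $d(1-1/\rho)$ at every point.*

*Proof:* By Lemma 1.4 it is enough to find $b$ such that $(A/KA)_d\neq0$ for $d=\lceil\rho b\rceil$. Suppose that there is none.

The ring $A/KA$ is a quotient of a polynomial ring in $n+1$ variables, and a basis of it lifts to generators of $A$ over $\operatorname{Sym}K$. Comparing Hilbert series, for $0<q'<q<1$ we get
$$\Big(\frac{1-q^{b+1}}{1-q}\Big)^r\ \le\ \frac1{(1-q)^g}\sum_{t<d}\binom{t+n}{n}q^t\ \le\ \frac{(q/q')^d}{(1-q)^g(1-q')^{n+1}} .$$
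Multiply by $(1-q)^r$, take $q=e^{-L/b}$ and $q'=e^{-L/((1-\varepsilon)b)}$, and let $b\to\infty$. This gives
$$(1-e^{-L})^r\le\big(e^{\varepsilon}(1-\varepsilon)\big)^{n+1}<e^{-\varepsilon^2(n+1)/2}.$$
On the other hand $(1-e^{-L})^r\ge e^{-r/(e^L-1)}=e^{-\varepsilon^2(n+1)/2}$, a contradiction. ∎

In the next lemma we differentiate with respect to the points, a technique taken from Ein, Küchle and Lazarsfeld [**EKL**]. We arrange that the loss of multiplicity is spread over many points.

**Lemma 3.2:** *Let $P_1,\dots,P_r\in\mathbb P^n$ be very general, with $r\ge n+1$, and let $1\le t\le n+1$. Suppose that a non-zero form $F$ of degree $d\ge 1$ has multiplicity at least $m$ at every $P_i$. Let $Y$ be a subvariety which is not contained in the span of any $t-1$ of the points. Then some form of degree $td$, with multiplicity at least $tm-d$ at every $P_i$, does not vanish identically on $Y$.*

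*Proof:* For $\mathbf m\in\mathbb Z^r$, let $I(\mathbf m)$ be the space of forms of degree $td$ with multiplicity at least $m_i$ at $P_i=[v_i]$ for all $i$. Let $\mathbf e_i$ be the unit vectors of $\mathbb Z^r$.

*Claim:* Let $G\in I(\mathbf m)$ be non-zero, with $\operatorname{ord}_YG=s\ge1$, and let $S$ be a set of at most $t-1$ indices. Then for some $i\notin S$ there is a non-zero $G'\in I(\mathbf m-\mathbf e_i)$ with $\operatorname{ord}_YG'<s$.

*Proof of Claim:* Choose a vector $w$ with $\operatorname{ord}_Y\partial_wG=s-1$. Choose a linear form $\lambda$ which vanishes at $P_i$ for $i\in S$, but not on $Y$.

Since the points are very general, the spaces $I(\mathbf m)$ form a vector bundle near $\mathbf v=(v_1,\dots,v_r)$. Extend $G$ to a local section $G(x;\mathbf v')$ of this bundle. Let $G_i$ be its derivative at $\mathbf v$ when $v_i$ alone moves in the direction $w$. Differentiating the vanishing conditions shows that $G_i\in I(\mathbf m-\mathbf e_i)$.

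Put $\sigma_\tau(x)=x+\tau\lambda(x)w$. For small $\tau$, the form $G(\sigma_\tau x;\sigma_\tau\mathbf v)$ belongs to $I(\mathbf m)$. Its derivative at $\tau=0$ is
$$\lambda\,\partial_wG+\sum_{i\notin S}\lambda(v_i)\,G_i\ \in\ I(\mathbf m).$$
There is at least one index outside $S$, so $\lambda\,\partial_wG\in\sum_{i\notin S}I(\mathbf m-\mathbf e_i)$. This form has order $s-1$ along $Y$. Hence one of its summands has order at most $s-1$, which proves the Claim.

Start from $F^t$, whose order along $Y$ is at most $td$, and apply the Claim until the order is $0$. At each step, let $S$ be the set of indices which have already been used $d$ times. As long as the order is positive, fewer than $td$ steps have been made, so $|S|\le t-1$. In the end no multiplicity has been lowered by more than $d$. ∎

**Theorem 3.3:** *Let $k=n-c$.*

*(i) For every $0<\alpha<1$ there is a constant $C_\alpha$ such that $\ell(n,c)\le C_\alpha n$ whenever $k\ge\alpha n$.*

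*(ii) For all $n$ and $c$ we have $\ell(n,c)\ge\big\lfloor\frac{n+1}{8}\big(e^{c/(2k+2)}-1\big)\big\rfloor$.*

*In particular, $\ell(n,c)/n$ is bounded on a set of pairs $(n,c)$ if and only if $n/k$ is bounded on it.*

*Proof:* (i) Put $\varepsilon=\alpha/2$ and $\beta=(1-\alpha)/(1-\varepsilon)<1$. Fix an integer $C>(1+2C/\varepsilon^2)^\beta$, and take $r=C(n+1)$. The number $L$ of Lemma 3.1 does not depend on $n$, and $Ce^{-\beta L}>1$.

Let $n$ be large. A subvariety $Y$ of dimension $y>k$ is not contained in the span of $y$ points. So Lemma 3.1, Lemma 3.2 with $t=y+1$, and Lemma 1.1 give a subvariety $Y'$ of dimension $y-1$ with
$$R(Y')\ \ge\ \Big(1-\frac1\rho-\frac1{y+1}\Big)R(Y)\ =\ \frac{y}{y+1}\Big(1-\frac{y+1}{y\rho}\Big)R(Y).$$
Going down from $y=n$ to $y=k+1$, we reach a $k$-dimensional subvariety $Z$ with
$$\frac{R(Z)}{k+1}\ \ge\ C\Big(1-\frac{1+1/(\alpha n)}{\rho}\Big)^{(1-\alpha)n}.$$
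The right hand side does not depend on $k$, and it tends to $Ce^{-\beta L}>1$ as $n\to\infty$. So $\ell(n,c)<C(n+1)$ for large $n$. The finitely many remaining pairs are absorbed in the constant.

(ii) Let $r\le\frac{n+1}8(e^{c/(2k+2)}-1)$. By Proposition 1.0 (i) we may assume $r\ge n+1$. For $\varepsilon=1/2$ we have $L\le c/(2k+2)$, and hence
$$\frac1\rho\le\frac{c}{(k+1)(n+1)}=\frac1{k+1}-\frac1{n+1}.$$

We prove by induction on $y\le k$ that $R(Y)\le y+1$ for every subvariety $Y$ of dimension $y$. This is clear for $y=0$. Let $y\ge1$. If $Y$ lies in the span of $n$ of the points, then it contains none of the others, and Proposition 1.0 (i) applies to those $n$ points. Otherwise we use Lemma 3.1 and Lemma 3.2 with $t=n+1$. They give a form, not vanishing on $Y$, whose multiplicities at the points are at least $\frac{k}{k+1}\ge\frac y{y+1}$ times its degree. By Lemma 1.1 and the inductive hypothesis, $\frac y{y+1}R(Y)\le y$. ∎

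## 4. Largest multiplicities in fixed codimension.

The subvarieties constructed above do more than leave the expected cone. They are asymptotically as singular as possible, also when the number of points is beyond the threshold. Let $\mu(n,c,r)$ be the supremum of $R(Y)$ over the subvarieties of codimension $c$ of $\mathbb P^n$, for $r$ very general points. Let $\nu(n,c,r)$ be the same supremum for $(\mathbb P^1)^n$.

**Proposition 4.1:** *Fix $c$. For fixed $g>c$ and $r=n+1+g$ we have*
$$\lim_{n\to\infty}\big(r-\mu(n,c,r)\big)=2c .$$
*For fixed $r\ge2^c$ we have*
$$\lim_{n\to\infty}\nu(n,c,r)=r/2^c .$$

*Proof:* Apply Proposition 1.0 to every subset of $n+c+1$ points, respectively of $2^c$ points, and average. We get
$$\mu\le r\,\frac{n-c+1}{n+c+1}\le r-2c,\qquad \nu\le\frac r{2^c}.$$
In the other direction, Proposition 2.1 and Theorem 1.3 (i) give $\mu\ge r-rc/d$ with $d\ge(\frac12-o(1))r$. The count of conditions in the proof of Theorem 2.3 is valid for any fixed $r\ge2$ and large $n$, and it gives $m=(\frac12-o(1))n$. Theorem 1.3 (ii) then gives $\nu\ge(1-o(1))\,r/2^c$. ∎
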